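\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\lcm}{lcm}
\newcommand{\OmU}{\Omega_{\mathrm U}^{\ast}}
\newcommand{\LT}{\Lambda_{\Theta_1}}
\newcommand{\CP}{\mathbb{C}\mathrm P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\title{\bfseries A Short Proof of the Exact Denominator Theorem\\
for the Universal Two-Valued Formal Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
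We give a short proof of the theorem of Buchstaber and Kornev on the logarithm
$B(x)=x+\sum_{n\geq1}b_nx^{n+1}$ of the universal two-valued formal group:
\[
 C_n=d_nb_n,\qquad d_n=\frac{n+1}{2}\lcm(1,\ldots,2n+2),
\]
is an integral, primitive and undecomposable complex cobordism class.
Integrality follows from a recurrence of Chebyshev type, obtained by
differentiating the addition law. Primitivity follows from the Frobenius
congruence after a change of coordinate in the multiplicative formal group.
Neither step treats the prime $2$ separately. The same argument shows that
$C_n$ lies in the coefficient ring $\Lambda$ of the two-valued law, and even
in the subring generated by the coefficients of $\Theta_1$ alone.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Many divisibility theorems in complex cobordism are statements about
denominators of power series. By the work of Milnor and Novikov, the cobordism
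ring $\OmU$ is polynomial over $\Z$, with one generator in each negative even
degree \cite{Mil60,Nov62}. By Quillen's theorem, every one-dimensional
commutative formal group law over a commutative ring $R$ is the image of the
law $F(u,v)$ of complex cobordism under a ring homomorphism $\OmU\to R$
\cite{Qui69}. The logarithm $g$ and the exponential $f=g^{-1}$ of $F$ exist
only over $\OmU\otimes\Q$. The denominators of $g$ are displayed by
Mishchenko's formula \cite[Appendix~1]{Nov67}:
\[
 g(u)=u+\sum_{i\geq1}g_iu^{i+1},\qquad g_i=\frac{[\CP^i]}{i+1}.
\]

Buchstaber and Novikov \cite{BN71} associated a two-valued formal group with
$F$. Write $\bar u$ for the formal inverse of $u$. In the coordinates
$x=u\bar u$ and $y=v\bar v$, the two values of the law are
\[
 F(u,v)F(\bar u,\bar v)\qquad\text{and}\qquad F(u,\bar v)F(\bar u,v).
\]
Their sum $\Theta_1(x,y)$ and their product $\Theta_2(x,y)$ are power series
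over $\OmU$. The logarithm $B$ of this law is defined by $B(u\bar u)=-g(u)^2$.
Buchstaber found the denominators of the inverse series $B^{-1}$ in
\cite[Theorem~2.10]{Buc78}. Those of $B$ were determined recently by
Buchstaber and Kornev \cite{BK26}, whose proof is the only one known to us.

Their proof consists of two bounds. The upper bound combines Mishchenko's
formula with a ramified residue formula, and it gains a last factor $2$ from
an inductive parity lemma \cite[\S~3.1]{BK26}. For the lower bound they
evaluate an index genus $\Phi_t$ on $b_n$. They then show that the resulting
numerators are coprime by analysing base-$p$ digits, with two cases for odd
$p$ and two for $p=2$ \cite[\S\S~3.2--3.4]{BK26}. Two further arguments place
$C_n=d_nb_n$ in the ring $\Lambda$ generated by the coefficients of $\Theta_1$
and $\Theta_2$. One uses generalized shifts, double residues and Stong
manifolds \cite[\S\S~4.2--4.4]{BK26}. The other is a $2$-adic study of
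Schr\"oder's equation \cite[\S~4.6]{BK26}.

We keep the division into two bounds and simplify both. For the upper bound
we use the series
\[
 R_k(x)=\frac1k\,\frac{\mathrm d}{\mathrm dx}B^{-1}\bigl(k^2B(x)\bigr).
\]
They satisfy a three-term recurrence, like the Chebyshev polynomials of the
second kind, and are therefore integral. Their coefficients are odd
polynomials in $k$, and the part of $R_k$ linear in $k$ is $kB'(x)$. Newton
interpolation then gives $C_n\in\Lambda$ directly. This one argument replaces
the residue formula, the parity lemma, and both steps of the passage to
$\Lambda$.

For the lower bound we let the genus depend on $n$ and on the prime $p$. With
this freedom, the Frobenius congruence isolates a single integer of the form
\[
 \lcm(1,\ldots,2n+2)\Big/k\binom{2k}{k},
\]
and one formula for $k$, valid for all primes, makes it prime to $p$. The
analysis of digits is no longer needed.

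Several ingredients are due to others. The series $B^{-1}(k^2B(x))$ form a
power system in the sense of \cite{BN71}. The idea of recovering $(n+1)b_n$ as
the derivative at zero of an odd integer-valued polynomial, expanded in the
basis $\binom{T+k-1}{2k-1}$, comes from \cite[\S\S~4.3--4.4]{BK26}. There it
is applied to a different polynomial, whose values are classes of quotient
Stong manifolds up to sign. Testing divisibility on coordinate changes of the
multiplicative law is the method of Hattori and Stong \cite{Hat66,Sto65} in
the form given by Buchstaber \cite{Buc79}, and the first member of our family
of genera is the genus $\Phi_t$ used in \cite{BK26}. The beta integral
argument for least common multiples is taken from Nair \cite{Nai82}. Our
contribution is the use of $R_k$ and its recurrence, and the choice of the
genera and of the index $k$.

No result of \cite{BK26} enters the proof. We rely only on the classical facts
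in the first paragraph, elementary properties of Milnor numbers, and Lagrange
inversion. We do not revisit the other results of \cite{BK26}, such as the
explicit Stong manifold formula, the quaternionic lift, the theorems on odd
genera, or the fact that $\Phi_t$ alone detects primitivity.

Section~\ref{sec:results} contains the statements and Section~\ref{sec:proof}
the proofs. The upper bound is established in Section~\ref{sec:upper}. The
genera are constructed in Section~\ref{sec:genera}, the index $k$ is chosen in
Section~\ref{sec:arithmetic}, and the argument is completed in
Section~\ref{sec:lower}.

\section{Main results}\label{sec:results}

\subsection{Exact denominators}

Put
\[
 X(z)=f(z)f(-z)=-z^2+O(z^4).
\]
This even series equals $u\bar u$ for $u=f(z)$. The logarithm
$B(x)=x+\sum_{n\geq1}b_nx^{n+1}$ and its compositional inverse $E=B^{-1}$ are
thus determined by
\begin{equation}\label{eq:B}
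 B(X(z))=-z^2,\qquad X(z)=E(-z^2).
\end{equation}
By homogeneity, $b_n\in\Omega_{\mathrm U}^{-4n}\otimes\Q$.

We follow the terminology of \cite{BK26}. A class in $\OmU$ is
\emph{primitive} if no prime divides it. Let $\mathfrak a\subset\OmU$ be the
ideal generated by the classes of negative degree. A class in $\mathfrak a$ is
\emph{undecomposable} if it lies outside $\mathfrak a^2$. The Milnor number
$s_j$ of a class of complex dimension $j$ is the characteristic number defined
by the $j$th power sum of the tangent Chern roots.

\begin{theorem}[The exact denominator theorem {\cite[\S~2.1]{BK26}}]
\label{thm:main}
Let $n\geq1$, and put
\[
 d_n=\frac{n+1}{2}\lcm(1,2,\ldots,2n+2),\qquad C_n=d_nb_n.
\]
Then $C_n$ lies in $\Omega_{\mathrm U}^{-4n}$ and satisfies
\[
 s_{2n}(C_n)=2(-1)^nd_n.
\]
It is primitive, undecomposable, and irreducible in $\OmU$. An integer
multiple $db_n$ lies in $\OmU$ if and only if $d_n$ divides $d$.
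\end{theorem}

The proof occupies Section~\ref{sec:proof} and ends in
Section~\ref{sec:lower}.

\subsection{The coefficient ring of \texorpdfstring{$\Theta_1$}{Theta1}}

Write $\Theta_1(x,y)=\sum\theta_{ij}x^iy^j$, and let $\LT$ be the ring
generated by the $\theta_{ij}$. Thus $\LT\subset\Lambda\subset\OmU$. Our proof
yields integrality in the following stronger form.

\begin{theorem}[Numerators in the ring $\LT$]\label{thm:ring}
Each $C_n$ is a polynomial with integer coefficients in the classes
$\theta_{ij}$. In particular, $C_n\in\Lambda$.
\end{theorem}

This is Corollary~\ref{cor:upper} below. Buchstaber and Kornev proved
$C_n\in\Lambda$ for all $n$, and observed $C_n\in\LT$ for $n\leq3$
\cite[\S~4.6]{BK26}.

\section{Proof of the exact denominator theorem}\label{sec:proof}

Fix $n\geq1$. Both bounds are expressed through the same numbers $N_k$. Put
\[
 m=n+1,\qquad L=\lcm(1,2,\ldots,2m),\qquad
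 \mu_k=k\binom{2k}{k},\qquad N_k=\frac{L}{\mu_k}.
\]
In this notation $C_n=\frac L2\,mb_n$.

\subsection{The upper bound from a Chebyshev recurrence}\label{sec:upper}

We shall write $C_n$ as a linear combination of $N_1,\ldots,N_m$ with
coefficients in $\LT$.

\begin{lemma}[The beta integral \cite{Nai82}]\label{lem:beta}
The numbers $N_1,\ldots,N_m$ are integers.
\end{lemma}

\begin{proof}
We have
\[
 \frac1{\mu_k}=\frac{(k-1)!\,k!}{(2k)!}
 =\int_0^1s^{k-1}(1-s)^k\,\mathrm ds
 =\sum_{i=0}^k\binom ki\frac{(-1)^i}{k+i}.
\]
For $k\leq m$, each denominator $k+i$ divides $L$.
\end{proof}

With $u=f(z)$ and $v=f(w)$, the definition of $\Theta_1$ becomes the addition
law\footnote{For completeness, here is the reason why $\theta_{ij}\in\OmU$
\cite{BN71}. The left side of \eqref{eq:addition} is even in $z$ and in $w$,
so it is a series in $X(z)$ and $X(w)$ over $\OmU\otimes\Q$. As a series in
$u,v$ it is integral. Since $(u\bar u)^i(v\bar v)^j$ equals $\pm u^{2i}v^{2j}$
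plus integral terms of higher total degree, induction on $i+j$ gives
$\theta_{ij}\in\OmU$.}
\begin{equation}\label{eq:addition}
 X(z+w)+X(z-w)=\Theta_1\bigl(X(z),X(w)\bigr).
\end{equation}
For an indeterminate $T$, put
\[
 \psi_T(x)=E\bigl(T^2B(x)\bigr),\qquad
 R_T(x)=T\,B'(x)\,E'\bigl(T^2B(x)\bigr).
\]
We write $\partial_1$ for the derivative in the first argument.

\begin{proposition}[The Chebyshev recurrence]\label{prop:recurrence}
For every integer $k\geq1$,
\begin{equation}\label{eq:recurrence}
 \psi_{k+1}+\psi_{k-1}=\Theta_1(\psi_k,x),\qquad
 R_{k+1}+R_{k-1}=(\partial_1\Theta_1)(\psi_k,x)\,R_k.
\end{equation}
Hence $\psi_k$ and $R_k$ belong to $\LT[[x]]$ for all $k\geq0$.
\end{proposition}

\begin{proof}
Differentiating \eqref{eq:B} gives $B'(X(w))X'(w)=-2w$ and
$X'(z)=-2zE'(-z^2)$. These identities and \eqref{eq:B} show that
\[
 \psi_k(X(w))=X(kw),\qquad R_k(X(w))\,X'(w)=X'(kw).
\]
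The first recurrence is therefore \eqref{eq:addition} at $z=kw$, written in
the variable $x=X(w)$. For the second, differentiate \eqref{eq:addition} with
respect to $z$:
\[
 X'(z+w)+X'(z-w)=(\partial_1\Theta_1)\bigl(X(z),X(w)\bigr)X'(z).
\]
Now put $z=kw$ and cancel $X'(w)$. The last assertion follows by induction
from $\psi_0=0$, $\psi_1=x$, $R_0=0$ and $R_1=1$.
\end{proof}

\begin{corollary}[Upper bound]\label{cor:upper}
The class $C_n$ lies in $\LT$, and hence in $\Omega_{\mathrm U}^{-4n}$.
\end{corollary}

\begin{proof}
Put $P(T)=[x^n]R_T(x)$. If $E'(h)=1+\sum_{j\geq1}e_jh^j$, then
\[
 R_T(x)=TB'(x)+\sum_{j\geq1}e_jT^{2j+1}B'(x)B(x)^j.
\]
Since $B(x)^j=O(x^j)$, we see that $P$ is an odd polynomial of degree at most
$2m-1$, and that $P'(0)=[x^n]B'(x)=mb_n$. Expand it over $\OmU\otimes\Q$ as
\[
 P(T)=\sum_{k=1}^ma_k\beta_k(T),\qquad
 \beta_k(T)=\binom{T+k-1}{2k-1}
 =\frac{T\prod_{i=1}^{k-1}(T^2-i^2)}{(2k-1)!}.
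\]
For a positive integer $j$, the value $\beta_k(j)$ is an integer, equal to $1$
for $k=j$ and to $0$ for $k>j$. Thus $a_j=P(j)-\sum_{k<j}a_k\beta_k(j)$ for
$j\leq m$. Proposition~\ref{prop:recurrence} gives $P(j)\in\LT$, so all $a_j$
lie in $\LT$ by induction. Finally,
\[
 \beta_k'(0)=(-1)^{k-1}\frac{((k-1)!)^2}{(2k-1)!}=(-1)^{k-1}\frac2{\mu_k},
\]
and therefore
\begin{equation}\label{eq:Cn}
 C_n=\frac L2\,P'(0)=\sum_{k=1}^m(-1)^{k-1}N_ka_k.
\end{equation}
By Lemma~\ref{lem:beta}, this sum lies in $\LT$.
\end{proof}

\subsection{The integral genera \texorpdfstring{$\Phi^{(r)}$}{Phi(r)}}
\label{sec:genera}

To test $C_n$ for divisibility, we change the coordinate in the multiplicative
law $F_0(u,v)=u+v-uv$, whose exponential is $\xi=1-e^{-z}$. Put
\[
 \bar\xi=1-e^z=-\frac{\xi}{1-\xi},\qquad
 \eta=\xi\bar\xi=\xi+\bar\xi=2-2\cosh z.
\]

\begin{proposition}[Values of the genera]\label{prop:genera}
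For every integer $r\geq1$, there is a ring homomorphism
$\Phi^{(r)}\colon\OmU\to\Z[t]$ such that
\begin{equation}\label{eq:value}
 \Phi^{(r)}(C_n)=\sum_{k=1}^mN_k\,[\eta^{m-k}]H(\eta)^m,\qquad
 H(\eta)=1-t\eta^r+t^2\eta^{2r-1}.
\end{equation}
\end{proposition}

\begin{proof}
Since $\bar\xi$ and $\eta$ belong to $\xi\,\Z[[\xi]]$, the series
\[
 \gamma(\xi)=\frac{\xi}{1-t\bar\xi\eta^{r-1}}=\xi+O(\xi^2)
\]
and its compositional inverse have coefficients in $\Z[t]$. So does the formal
group law $\gamma\bigl(F_0(\gamma^{-1}(u),\gamma^{-1}(v))\bigr)$. Let
$\Phi^{(r)}$ be its classifying homomorphism, given by Quillen's theorem. The
rational extension of $\Phi^{(r)}$ sends $f(z)$ to the exponential
$\gamma(1-e^{-z})$ of this law. The substitution $z\mapsto-z$ exchanges $\xi$
and $\bar\xi$, so the image of $X(z)$ is
\[
 \frac{\xi\bar\xi}{(1-t\bar\xi\eta^{r-1})(1-t\xi\eta^{r-1})}
 =\frac{\eta}{H(\eta)}.
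\]

Define $A\in\Q[[\eta]]$ by $A(\eta)=-z^2$. Differentiate this identity twice
in $z$, using $(\eta_z)^2=\eta^2-4\eta$ and $\eta_{zz}=\eta-2$. The result is
\[
 (4\eta-\eta^2)A''+(2-\eta)A'=2.
\]
For $A'=\sum_{k\geq1}\alpha_k\eta^{k-1}$, this says that $\alpha_1=1$ and
$(4k+2)\alpha_{k+1}=k\alpha_k$. Since $\mu_1=2$ and $k\mu_{k+1}=(4k+2)\mu_k$,
we obtain\footnote{This is the classical expansion of the squared arcsine,
as $A=4\arcsin^2(\sqrt\eta/2)$. See \cite{Leh85}. It is also used in
\cite[\S~3.2]{BK26}.}
\[
 A'(\eta)=\sum_{k\geq1}\frac2{\mu_k}\,\eta^{k-1}.
\]

By \eqref{eq:B}, the image of $B(x)$ under $\Phi^{(r)}$ is the series
$A(\eta)$ rewritten in the variable $x=\eta/H(\eta)$. For such a change of
variable, the Lagrange inversion formula \cite[\S~2.1]{Ges16} reads
$m[x^m]A=[\eta^{m-1}]A'(\eta)H(\eta)^m$. Hence
\[
 \Phi^{(r)}(mb_n)=\sum_{k=1}^m\frac2{\mu_k}\,[\eta^{m-k}]H(\eta)^m.
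\]
Multiplying by $L/2$, we get \eqref{eq:value}.
\end{proof}

\subsection{Arithmetic of the numbers \texorpdfstring{$N_k$}{Nk}}
\label{sec:arithmetic}

Let $p$ be any prime, and let $\nu_p$ be the $p$-adic valuation. Write
$m=q\ell$, where $q=p^{\nu_p(m)}$ and $p\nmid\ell$. The genera will detect
those $N_k$ whose index is a multiple of $q$, so we need one of them to be
prime to $p$.

\begin{lemma}[Choice of the index]\label{lem:index}
There is a multiple $k$ of $q$ such that $1\leq k\leq m$ and $p\nmid N_k$.
\end{lemma}

\begin{proof}
Let $\sigma\geq1$ be the largest power of $p$ not exceeding $2\ell$. Then
$q\sigma$ is the largest power of $p$ not exceeding $2m$, so
$\nu_p(L)=\nu_p(q\sigma)$. Put
\[
 j=\lceil\sigma/2\rceil\leq\ell,\qquad k=qj.
\]
The number $\sigma$ is $2j$ or $2j-1$, and both of these divide
\[
 \mu_j=2j\binom{2j-1}{j}=2(2j-1)\binom{2j-2}{j-1}.
\]
The identity $\nu_p((pi)!)=i+\nu_p(i!)$ gives
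$\nu_p\binom{2pi}{pi}=\nu_p\binom{2i}{i}$, and hence
$\nu_p(\mu_{pi})=1+\nu_p(\mu_i)$ for all $i\geq1$. It follows that
\[
 \nu_p(\mu_k)=\nu_p(q)+\nu_p(\mu_j)\geq\nu_p(q\sigma)=\nu_p(L).
\]
Thus the integer $N_k=L/\mu_k$ is prime to $p$.
\end{proof}

\subsection{The lower bound from the Frobenius congruence}\label{sec:lower}

We now choose $r$ so that, modulo $p$, one coefficient of the polynomial
$\Phi^{(r)}(C_n)$ is a unit multiple of this $N_k$.

\begin{corollary}[Lower bound]\label{cor:lower}
No prime divides $C_n$ in $\OmU$.
\end{corollary}

\begin{proof}
Let $p$ be a prime, and take $q$, $\ell$ and $k$ as in
Section~\ref{sec:arithmetic}. It suffices to find $r$ with
$\Phi^{(r)}(C_n)\notin p\,\Z[t]$. If $k=m$, any $r$ will do, because
\eqref{eq:value} takes the value $N_m$ at $t=0$. If $k<m$, take $r=(m-k)/q$.
Since $q$ is a power of $p$,
\[
 H^m=(H^q)^\ell
 \equiv\bigl(1-t^q\eta^{rq}+t^{2q}\eta^{(2r-1)q}\bigr)^\ell
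 \equiv1-\ell\,t^q\eta^{m-k}\pmod{p,\ t^{2q}}.
\]
As $N_1,\ldots,N_m$ are integers, \eqref{eq:value} gives
\[
 [t^q]\,\Phi^{(r)}(C_n)\equiv-\ell N_k\not\equiv0\pmod p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollaries~\ref{cor:upper} and~\ref{cor:lower}, $C_n$ is a primitive
element of the finitely generated free abelian group
$\Omega_{\mathrm U}^{-4n}$. It is therefore part of a basis, and
$db_n=(d/d_n)C_n$ is integral exactly when $d_n\mid d$.

To find the Milnor number, work modulo $\mathfrak a^2\otimes\Q$. There
compositional inversion of $g$ and $B$ only changes the signs of the nonlinear
terms:
\[
 f(z)\equiv z-\sum_{i\geq1}g_iz^{i+1},\qquad
 E(h)\equiv h-\sum_{i\geq1}b_ih^{i+1}.
\]
The coefficient of $z^{2n+2}$ in $E(-z^2)=f(z)f(-z)$ now gives
\[
 (-1)^nb_n\equiv2g_{2n}=\frac{2\,[\CP^{2n}]}{2n+1}.
\]
Power sums are additive under Whitney sums, so $s_{2n}$ vanishes on products
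of positive-dimensional classes. Also $s_{2n}(\CP^{2n})=2n+1$. Hence
$s_{2n}(C_n)=2(-1)^nd_n$. This number is nonzero, so $C_n$ is undecomposable,
over $\Q$ as well as over $\Z$.

Suppose that $C_n=YZ$. Since $\OmU$ is a graded domain, $Y$ and $Z$ are
homogeneous. Undecomposability forces one of them to have degree zero, that
is, to be an integer. Primitivity forces this integer to be $\pm1$. So $C_n$
is irreducible.
\end{proof}

\begin{remark}[The first two numerators]
Formula \eqref{eq:Cn} also computes the classes $C_n$. From
$\Theta_1=2x+2y+\theta_{11}xy+\theta_{21}(x^2y+xy^2)+\cdots$ and
\eqref{eq:recurrence} we find
\[
 R_2=2+\theta_{11}x+3\theta_{21}x^2+\cdots,\qquad
 R_3=3+4\theta_{11}x+(\theta_{11}^2+24\theta_{21})x^2+\cdots.
\]
For $n=1$ we have $(N_k)=(6,1)$ and $(a_k)=(0,\theta_{11})$. For $n=2$ we have
$(N_k)=(30,5,1)$ and $(a_k)=(0,\,3\theta_{21},\,\theta_{11}^2+12\theta_{21})$.
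Thus
\[
 C_1=-\theta_{11},\qquad C_2=\theta_{11}^2-3\theta_{21},
\]
in agreement with \cite[\S~4.6]{BK26}.
\end{remark}

\end{document}
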